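\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\de}{\delta}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the viscosity comparison principle]{A short proof of the viscosity comparison principle for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the viscosity comparison principle of Eyssidieux, Guedj and Zeriahi in the ample locus of a big cohomology class. It consists in mollifying the subsolution and using the result as a test function for the supersolution.
\end{abstract}

\maketitle

\section*{Introduction}

Eyssidieux, Guedj and Zeriahi have shown in \cite[Theorem 1.1]{EGZ17}, correcting \cite{EGZ11}, that viscosity subsolutions to $(\omega+dd^c\f)^n=e^\f\mu$ lie below viscosity supersolutions in the ample locus of $\{\omega\}$ (see also \cite[Theorem 13.11]{GZ17} and \cite{To21}). Their proof doubles the variables and applies the Jensen-Ishii maximum principle \cite{CIL92}. Related comparison principles are obtained in \cite{Wan12,DDT19,CX24} by sup- and inf-convolution. Both methods rest on Alexandrov's theorem on the second derivatives of convex functions.

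We show that these tools can be replaced by the basic properties of subharmonic functions. We start from the same perturbation of the subsolution as in \cite{EGZ17}, freeze the density near a maximum point, and mollify. The supersolution is never regularized: its definition is applied once, to an explicit smooth function.

Mollifying subsolutions of convex equations is a classical device, see e.g. \cite{BJ02}, and smooth approximations of subsolutions serve as test functions in \cite[\S 3.1]{FMW26}. The smoothing property that we need (Lemma \ref{lem:smooth}) is also known. For bounded functions it is derived in \cite[\S 1.2]{EGZ11} from sup-convolution and Bedford-Taylor theory (see also \cite{GLZ19}), and in general it follows from \cite{HL13}. We prove it directly. As in these works we reduce to linear inequalities; we then remove their zero order term by adding a variable, a trick taken from Duffin's study \cite{Duf71} of the equation $\Delta u=\lambda^2u$.

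\section{The comparison principle}

Throughout, $X$ is a compact K\"ahler manifold of dimension $n$, and the equation is
\begin{equation}\label{eq:MA}
(\omega+dd^c\f)^n=e^\f\mu,
\end{equation}
with the following data:
\begin{itemize}
\item a closed real $(1,1)$-form $\omega$, which has smooth local potentials and represents a big class;
\item a volume form $\mu\geq0$ with continuous density, which is allowed to vanish.
\end{itemize}

A $\mathcal C^2$ function $q$ \emph{touches $w$ from above} (resp. \emph{below}) at $x$ if $q(x)=w(x)$ and $q\geq w$ (resp. $q\leq w$) near $x$. In an open subset of $X$,
\begin{itemize}
\item a (viscosity) \emph{subsolution} is an u.s.c. function $\f$, with values in $\R\cup\{-\infty\}$, such that $(\omega+dd^cq)^n\geq e^\f\mu$ at $x$ whenever $q$ touches $\f$ from above at $x$;
\item a (viscosity) \emph{supersolution} is a l.s.c. function $\p$, with values in $\R\cup\{+\infty\}$, such that $(\omega+dd^cq)^n\leq e^\p\mu$ at $x$ whenever $q$ touches $\p$ from below at $x$ and $(\omega+dd^cq)(x)\geq0$.
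\end{itemize}

\begin{thm}[\cite{EGZ17}]\label{thm:main}
Let $\f$ be a subsolution and $\p$ a supersolution to \eqref{eq:MA} in $\Omega:=\mathrm{Amp}\{\omega\}$, with $\f$ bounded from above and $\p$ bounded from below. Then
$$
\f\leq\p\quad\text{in }\Omega.
$$
If moreover $\f$ is a subsolution in $X$ and $\p$ is continuous on $X$, then $\f\leq\p$ everywhere on $X$.
\end{thm}

The two bounds are automatic for sub- and supersolutions in $X$, by compactness. The statement thus covers both the definitions of \cite{EGZ11} and the relaxed ones of \cite[\S 2.1]{EGZ17}.

The ample locus $\Omega$ consists of the points near which some K\"ahler current with analytic singularities in $\{\omega\}$ is smooth. Its complement is a proper analytic subset, and by \cite[Theorem 3.17]{Bou04} there are a K\"ahler form $\beta$ and an $\omega$-psh function $\rho$ on $X$, smooth in $\Omega$, such that
\begin{equation}\label{eq:rho}
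\omega+dd^c\rho\geq\beta
\qquad\text{and}\qquad
\{\rho=-\infty\}=X\setminus\Omega.
\end{equation}
As in \cite{EGZ17}, nothing else about $\Omega$ will be used.

\subsection{Smoothing local subsolutions}

We need two classical facts, whose short proofs we include.

\smallskip

(A) \emph{Let $L=\sum a_{jk}\partial_j\partial_k$, where $(a_{jk})$ is a constant positive definite matrix, and let $U\not\equiv-\infty$ be u.s.c. in a domain of $\R^N$. If $LP(x)\geq0$ whenever $P$ touches $U$ from above at $x$, then $U$ is $L$-subharmonic. In particular $U\in L^1_{loc}$ and $LU\geq0$ in the sense of distributions} \cite[\S 3.2]{Hor94}.

Indeed we can take $L=\Delta$, after a linear change of variables. If a harmonic function $k$ dominated $U$ on the boundary of a ball but not inside, then $U-k+\eta|x|^2$ would have an interior maximum for small $\eta>0$. This is impossible since $\Delta(k-\eta|x|^2)<0$.

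\smallskip

(B) \emph{Let $Q$ be a hermitian $n\times n$ matrix and $b\geq0$. Then $Q\geq0$ and $\det Q\geq b^n$ if and only if $\frac1n\mathrm{tr}(HQ)\geq b$ for all hermitian $H>0$ with $\det H=1$} \cite{Gav77}.

One direction is the arithmetic-geometric mean inequality for the eigenvalues of $H^{1/2}QH^{1/2}$. Conversely, the nonnegativity of all these traces forces $Q\geq0$; one then takes $H$ proportional to $(Q+\eta I)^{-1}$ and lets $\eta\to0$.

\smallskip

In $\C^n$ we set $dV:=(dd^c|z|^2)^n$, so that $(dd^cq)^n=\det(q_{j\bar k})\,dV$. We write $u_\de:=u\star\chi_\de$, where $\chi_\de\geq0$ are the standard radial mollifiers. When $u$ is subharmonic, $u_\de$ decreases pointwise to $u$ as $\de$ decreases to $0$.

\begin{lem}\label{lem:smooth}
Let $a\geq0$ be a constant and let $u\not\equiv-\infty$ be a subsolution to $(dd^cu)^n=ae^u\,dV$ in a domain $D\subset\C^n$. Then $u$ is subharmonic and, wherever $u_\de$ is defined,
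$$
dd^cu_\de\geq0
\qquad\text{and}\qquad
(dd^cu_\de)^n\geq ae^{u_\de}\,dV.
$$
\end{lem}

\begin{proof}
Fix $H$ as in (B). Set $\Delta_Hq:=\frac1n\mathrm{tr}\big(H(q_{j\bar k})\big)$ and $g(s):=a^{1/n}e^{s/n}$.

Let $q$ touch $u$ from above at $x$. Then $dd^cq(x)\geq0$. Otherwise, by adding to $q$ a semipositive hermitian form in $z-x$, we could keep one eigenvalue negative and make the others positive, and this would give a test function with negative determinant. Thus (B) yields
\begin{equation}\label{eq:trace}
\Delta_Hq(x)\geq g(u(x))\geq0.
\end{equation}
Taking $H=I$, we see from (A) that $u$ is subharmonic.

Fix a point $z_0$ where $u_\de$ is defined. The tangent line to $g$ at $u_\de(z_0)$ can be written $s\mapsto\lambda^2(s-c)$ with $\lambda\geq0$, and it lies below $g$ by convexity. Consider the u.s.c. function
$$
U(z,t):=(u(z)-c)\cos\lambda t,
\qquad z\in D,\quad t\in\R,\quad |\lambda t|<\pi/2,
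$$
and let $P$ touch $U$ from above at $(x,\tau)$. Then $c+P(\cdot,\tau)/\cos\lambda\tau$ touches $u$ from above at $x$, so \eqref{eq:trace} gives
$$
\Delta_HP(x,\tau)\geq g(u(x))\cos\lambda\tau\geq\lambda^2U(x,\tau).
$$
Moreover $P(x,\cdot)$ touches the smooth function $U(x,\cdot)$ from above at $\tau$, so
$$
\partial_t^2P(x,\tau)\geq-\lambda^2U(x,\tau).
$$
We add these inequalities and apply (A), to get $(\Delta_H+\partial_t^2)U\geq0$ in the sense of distributions. By convolution in $z$, the smooth function $(u_\de(z)-c)\cos\lambda t$ satisfies the same inequality. At $(z_0,0)$ this reads
$$
\Delta_Hu_\de(z_0)\geq\lambda^2(u_\de(z_0)-c)=g(u_\de(z_0)).
$$
Since $H$ is arbitrary, the lemma follows from (B).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Set $C:=\sup_\Omega(\rho-\p)<+\infty$. For $0<\e<1$ the function
$$
\Phi:=(1-\e)\f+\e\rho-\p
$$
is u.s.c. in $\Omega$ and tends to $-\infty$ at $X\setminus\Omega$. If $\Phi\equiv-\infty$ there is nothing to prove. Otherwise $\Phi$ has a finite maximum $M$, attained at some $x_0\in\Omega$. It suffices to show that
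\begin{equation}\label{eq:goal}
M\leq-n\log(1-\e)+\e C.
\end{equation}
Indeed $\rho$ is finite in $\Omega$, so letting $\e\to0$ then gives $\f\leq\p$ in $\Omega$.

\smallskip

We first freeze the density. Take holomorphic coordinates $z$ centered at $x_0$. After multiplying them by a small constant, we have by \eqref{eq:rho}
\begin{equation}\label{eq:strict}
\e(\omega+dd^c\rho)\geq2\,dd^c|z|^2
\end{equation}
near $x_0$. Write $\omega=dd^ch$ near $x_0$, and set $u:=\f+h$ and $v:=\p+h$. Subtracting a constant from $h$, we can assume $u\leq0$. Write $\mu=e^hf\,dV$. Since $f\geq0$ is continuous, there are a constant $a\geq0$ and a ball $D\subset\Omega$ centered at $x_0$ in which all of the above holds and $a\leq f\leq a+1$. In $D$ the functions $u$ and $v$ are therefore a subsolution and a supersolution, respectively, to
\begin{equation}\label{eq:frozen}
(dd^cu)^n=ae^u\,dV
\qquad\text{and}\qquad
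(dd^cv)^n=(a+1)e^v\,dV.
\end{equation}

\smallskip

We now construct a test function for $v$. Lemma \ref{lem:smooth} applies to $u$, since $u(x_0)>-\infty$. Fix a ball $B\Subset D$ centered at $x_0$ and consider, near $\bar B$, the smooth functions
$$
q_\de:=(1-\e)u_\de+\e(\rho+h)-|z|^2.
$$
As $\de$ decreases to $0$, the u.s.c. functions $q_\de-v$ decrease to $\Phi-|z|^2$, which equals $M$ at $x_0$ and is less than $M$ on $\partial B$. The compact sets $\partial B\cap\{q_\de-v\geq M\}$ thus decrease to the empty set, and we can fix $\de$ for which this set is empty. Since $(q_\de-v)(x_0)\geq M$, the maximum of $q_\de-v$ on $\bar B$ is at least $M$ and is attained at an interior point $y$. Up to an additive constant, $q_\de$ touches $v$ from below at $y$.

By \eqref{eq:strict} and Lemma \ref{lem:smooth},
$$
dd^cq_\de\geq(1-\e)\,dd^cu_\de+dd^c|z|^2>0.
$$
We obtain, at the point $y$,
$$
(a+1)e^v\ \geq\ \frac{(dd^cq_\de)^n}{dV}\ \geq\ (1-\e)^nae^{u_\de}+1\ \geq\ (a+1)(1-\e)^ne^{u_\de}.
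$$
The first inequality is the supersolution property in \eqref{eq:frozen}. The second follows from Lemma \ref{lem:smooth}, since $\det(A+I)\geq\det A+1$ for $A\geq0$. The third holds because $u_\de\leq0$. Hence $(u_\de-v)(y)\leq-n\log(1-\e)$, and
$$
M\leq(q_\de-v)(y)\leq(1-\e)(u_\de-v)(y)+\e(\rho-\p)(y)\leq-n\log(1-\e)+\e C.
$$
This proves \eqref{eq:goal}.

\smallskip

Suppose finally that $\f$ is a subsolution in $X$ and that $\p$ is continuous on $X$. In any coordinate ball of $X$ where $\omega=dd^ch$, the function $u=\f+h$ is either identically $-\infty$ or subharmonic, by Lemma \ref{lem:smooth} with $a=0$. In the second case we have just seen that $u\leq v:=\p+h$ almost everywhere, so $u\leq u_\de\leq v_\de$. Since $v_\de\to v$, we get $\f\leq\p$ on $X$.
\end{proof}

\section{Further remarks}

\subsection{Unbounded sub- and supersolutions}

In \cite{EGZ17} the function $\rho$ is chosen below $\f$. We have not needed this, so $\f$ may have poles inside $\Omega$. The global bounds on $\f$ and $\p$ only served to ensure that $\f-\p$ and $\rho-\p$ are bounded from above in $\Omega$, and that $\rho-\p$ tends to $-\infty$ at $X\setminus\Omega$.

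The same proof therefore gives $\f\leq\p$ in $\Omega$ under the conventions of \cite[\S 1.2]{To21}. There one assumes $\f\leq V_\omega+O(1)$ and $\p\geq V_\omega-O(1)$, where $V_\omega$ is the largest nonpositive $\omega$-psh function, and $\rho$ is chosen so that $\rho-V_\omega$ is nonpositive and tends to $-\infty$ at $X\setminus\Omega$.

\subsection{Outside the ample locus}

The continuity of $\p$ cannot be dropped from the last assertion of Theorem \ref{thm:main}. Let $\pi:X\to Y$ be the blow-up of a point in a compact K\"ahler manifold $(Y,\omega_Y)$ of dimension $n\geq2$, with exceptional divisor $E$. Take $\omega=\pi^*\omega_Y$ and $\mu=\omega^n$, so that $\f=0$ solves \eqref{eq:MA}. The l.s.c. function $\p=-\mathbf 1_E$ is a supersolution in $X$. Indeed, if $q$ touches $\p$ from below at $x\in E$, then $\omega+dd^cq\leq0$ on $T_xE$, so this form is degenerate at $x$ whenever it is semipositive there. Yet $\f>\p$ on $E$.

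\end{document}
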